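# Exceptional biases over function fields are rare: a short proof without the sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul, Devin, Keliher and Li used the large sieve for Frobenius to prove four bounds for the curves $y^2=f(x)$ of genus $g$ over $\mathbb F_q$. One concerns the failure of linear independence of the Frobenius angles, and three concern exceptional Chebyshev biases. We deduce all four from the single bound $O_g(q^{-1/(2g^2+2)})$, which is stronger than each of them and uniform in the characteristic. The proof consists of three short lemmas and the standard character sum estimate of Deligne and Katz–Sarnak.

## 1. Introduction

Let $q$ be a power of an odd prime $p$, let $n\ge3$, and put $g=\lfloor (n-1)/2\rfloor$. Write $\mathbb P$ and $\mathbb E$ for probability and expectation over a uniformly random monic squarefree $f\in\mathbb F_q[x]$ of degree $n$. By Weil's theorem, the characteristic polynomial of Frobenius of the smooth projective curve $C_f:y^2=f(x)$ is
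$$P_f(T)=\prod_{j=1}^g(T-\alpha_j)(T-\overline{\alpha_j})\in\mathbb Z[T],\qquad \alpha_j=\sqrt q\,e^{i\theta_j},\quad 0\le\theta_1\le\dots\le\theta_g\le\pi .$$
Put $\theta=(\theta_1,\dots,\theta_g)$. We say that $f$ *satisfies LI* if $\pi,\theta_1,\dots,\theta_g$ are linearly independent over $\mathbb Q$.

Let $\chi_f$ be the quadratic character attached to $f$. Its sum over the monic irreducible polynomials of degree $m$, multiplied by $mq^{-m/2}$, is $-\Delta_f(m)+o(1)$, where
$$\Delta_f(m)=\frac{1+(-1)^m}{2}+2\sum_{j=1}^g\cos(m\theta_j).$$
See [C] and [BDKL, §2.1], and Remark 2 below for a sign convention. Following [BDKL], we say that $f$ has

- a *complete bias* if $\{m:\Delta_f(m)>0\}$ has natural density $1$;
- a *lower order bias* if $\{m:\Delta_f(m)=0\}$ has positive density;
- a *reversed bias* if $\{m:\Delta_f(m)<0\}$ has density greater than $1/2$.

### Previous results

**Theorem A** (Bailleul–Devin–Keliher–Li [BDKL, Theorem 1.1]). *Let $A=2g^2+g+2$. There are $\delta,\delta'\le1$, with $\delta\sim\frac1{8g}$ and $\delta'\sim\frac7{24g}$ as $g\to\infty$, such that:*

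1. $\mathbb P(\text{LI fails})\ll_{p,g}q^{-1/(2A)}(\log q)^{1-\delta}$;
2. $\mathbb P(\text{complete bias})\ll_{p,g}q^{-1/A}\log q$, *and this probability is $0$ if $q$ is not a square;*
3. $\mathbb P(\text{lower order bias})\ll_{p,g}q^{-1/A}\log q$;
4. $\mathbb P(\text{reversed bias})\ll_{p,g}q^{-1/(2A)}(\log q)^{1-\delta'}$.

Part 1 extends a theorem of Kowalski [K2] on one-parameter families. The proof in [BDKL] finds a separate necessary condition for each event. It then applies Kowalski's large sieve for Frobenius [K1], as refined by Perret-Gentil [P], with seven families of sieving sets.

The simplest earlier route to generic LI that I know of was suggested by Katz and sketched by Kowalski [K2, §7]. It combines Serre's theory of Frobenius tori with a uniform effective Chebotarev theorem. Kowalski reports that it is somewhat simpler than the sieve but does not significantly improve the estimates. He also notes that Deligne's equidistribution theorem can be applied after this kind of preparation.

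### The result

**Theorem B.** *For every odd prime power $q$ and every $n\ge3$:*

**(a)** $\mathbb P(\text{LI fails})\ll_g q^{-1/(2g^2+2)}$.

**(b)** *If $f$ satisfies LI, then $f$ has none of the three biases.*

**(c)** *If $q$ is not a square, then no $f$ has a complete bias.*

Each of the four bounds in Theorem A is at least $q^{-1/A}$, and $2g^2+2<A$. Hence **Theorem B implies all of Theorem A**.

What is new is the bound (a) and its proof. It more than doubles the exponent in part 1 and removes the dependence on $p$. Parts (b) and (c) are known [C, BDKL], and we reprove them in a few lines.

As in the Katz–Kowalski sketch, we first reduce to finitely many relations and then show that each is rare. There are three simplifications.

- **Only one event is counted.** The bound for LI is now stronger than the bounds required for the biases. This removes the separate analyses in [BDKL], which use the Skolem–Mahler–Lech theorem, the Bhatia–Davis inequality and cycle types in Galois groups.
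- **The count is the expansion of a square.** It needs no sieve, no Chebotarev theorem, no surjectivity of monodromy modulo primes, and no counting of matrices or polynomials over $\mathbb F_\ell$.
- **The reduction is proved directly.** Kronecker's theorem on roots of unity replaces the appeal to the theory of Frobenius tori.

The valuation argument in Lemma 1 goes back to Serre [S]; see also Zarhin [Z] and Dupuy–Kedlaya–Zureick-Brown [DKZ, §3.1]. The idea behind Lemma 2 is Rains's observation [R] that high powers of a Haar-random matrix have uniformly distributed eigenangles. Fu, Lau and Xi [FLX] also use Weyl's character formula, in an Erdős–Turán inequality for compact groups. They obtain the same power of $q$, up to logarithms, for equidistribution in small boxes.

Theorem B(a) also improves the special bound $q^{-1/12}\log q$ of [BDKL] in genus $2$ to $q^{-1/10}$. It does not supersede their supplementary bounds $p/q$ in genus $1$ and $q^{-1/276}$ for complete biases.

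### Standard facts used

We write $|u|=\max_j|u_j|$ for $u\in\mathbb Z^g$. We regard characters of $\mathrm{USp}(2g)$ as functions of $\theta$, by evaluating them at a matrix with eigenvalues $e^{\pm i\theta_j}$.

**(D) Character sums** (Deligne [De]; Katz–Sarnak [KS, Chapters 9–10]). Every nontrivial irreducible character $\psi$ of $\mathrm{USp}(2g)$ satisfies
$$|\mathbb E\,\psi(\theta)|\ll_g q^{-1/2}\dim\psi .$$
This is the usual estimate behind Deligne's equidistribution theorem. Equidistribution alone says nothing about LI, since the angles violating LI are dense. The appendix recalls the proof of (D), so that the uniformity in $p$ can be checked.

**(W) Weyl's character and dimension formulas** [FH, §24.2]. Let $W$ be the group of $g\times g$ signed permutation matrices, and let $\rho=(g,g-1,\dots,1)$. For $u\in\mathbb Z^g$ put
$$D_u(\theta)=\sum_{w\in W}\det(w)\,e^{i(wu)\cdot\theta},\qquad V(u)=\prod_j u_j\prod_{j<l}(u_j^2-u_l^2).$$
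If $V(u)=0$, then $D_u=0$. Otherwise $D_u/D_\rho$ is, up to sign, an irreducible character of dimension $|V(u)|/V(\rho)$, which is trivial only when $u\in W\rho$. Note that $V$ has degree $g^2$.

**(M) Slopes** (Manin [M]). If $v$ is a $p$-adic valuation with $v(q)=1$, then each $v(\alpha_j)$ is a rational number in $[0,1]$ with denominator at most $2g$. This fact only saves a power of $\log q$, and Theorem A follows without it (Remark 1).

## 2. Finitely many relations suffice

**Lemma 1.** *There is a finite set $R\subset\{k\in\mathbb Z^g:|k|>2g\}$, depending only on $g$, such that whenever LI fails, $k\cdot\theta\in2\pi\mathbb Z$ for some $k\in R$.*

*Proof.* The splitting field $K$ of $P_f$ has degree at most $d=(2g)!$. Put $\beta_j=\alpha_j^2/q=e^{2i\theta_j}\in K$, and write $\beta^u=\prod_j\beta_j^{u_j}$ for $u\in\mathbb Z^g$.

Both $\alpha_j$ and $q/\alpha_j=\overline{\alpha_j}$ are algebraic integers, so $\beta^u$ is a unit at every prime not above $p$. Every conjugate of $\alpha_j$ is a root of $P_f$, so every conjugate of $\beta^u$ has absolute value $1$. By Kronecker's theorem, an algebraic integer with this last property is a root of unity. Hence $\beta^u$ is a root of unity if and only if
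$$\sum_{j=1}^g u_j\,v(\beta_j)=0\quad\text{for every valuation $v$ of $K$ above $p$.}\tag{1}$$

Normalize $v(q)=1$. By (M), the coefficients $v(\beta_j)=2v(\alpha_j)-1$ lie in the finite set $[-1,1]\cap\frac1d\mathbb Z$. So the system (1) belongs to a finite list of systems depending only on $g$. For each system on the list that has a nonzero integer solution, fix one such solution. Also fix a common multiple $N>g$ of the finitely many integers $r$ with $\varphi(r)\le d$.

If LI fails, then $\beta^{u'}=1$ for some $u'\ne0$, so (1) has a nonzero solution. Let $u$ be the solution we fixed for this system. Then $\beta^u$ is a root of unity of degree at most $d$, so $\beta^{Nu}=1$. That is, $2Nu\cdot\theta\in2\pi\mathbb Z$. Take $R$ to be the set of these vectors $2Nu$. ∎

## 3. Each relation is rare

**Lemma 2.** *If $k\in\mathbb Z^g$ and $|k|>2g$, then*
$$\mathbb P(k\cdot\theta\in2\pi\mathbb Z)\ll_g|k|^{g^2}q^{-1/(2g^2+2)}.$$

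*Proof.* For $u\in\mathbb Z^g$ put $S_u(\theta)=\sum_{w\in W}e^{i(wu)\cdot\theta}$. This sum is unchanged when $w$ is replaced by $w'w$, so
$$S_uD_\rho=\sum_{w,w'\in W}\det(w')\,e^{i(w'\rho+w'wu)\cdot\theta}=\sum_{w\in W}D_{\rho+wu}.$$
Suppose that $|u|>2g$. Then $g<|\rho+wu|\le2|u|$, and in particular $\rho+wu\notin W\rho$. By (W), $S_u$ is therefore a signed sum of at most $|W|$ nontrivial irreducible characters, each of dimension $O_g(|u|^{g^2})$. (This holds where $D_\rho\neq0$, and hence everywhere by continuity.) Now (D) gives
$$|\mathbb E\,S_u(\theta)|\ll_g|u|^{g^2}q^{-1/2}\qquad(|u|>2g).\tag{2}$$

For any integer $M\ge1$ we have
$$M^2\,\mathbf 1_{k\cdot\theta\in2\pi\mathbb Z}\ \le\ \sum_{w\in W}\Bigl|\sum_{a=1}^Me^{ia(wk)\cdot\theta}\Bigr|^2=\sum_{a,b=1}^MS_{(a-b)k}(\theta),$$
where the inequality comes from the term $w=1$. Take expectations. The terms with $a=b$ contribute $M|W|$, and (2) applies to all the others. Thus
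$$\mathbb P(k\cdot\theta\in2\pi\mathbb Z)\ll_g\frac1M+(M|k|)^{g^2}q^{-1/2}.$$
Choose $M=\lceil q^{1/(2g^2+2)}\rceil$. ∎

Summing Lemma 2 over the set $R$ of Lemma 1 proves Theorem B(a).

## 4. The biases

**Lemma 3.** *Parts (b) and (c) of Theorem B hold.*

*Proof.* (b) Let $\mu$ be the Haar probability measure on $(\mathbb R/2\pi\mathbb Z)^g$, and let $F(x)=2\sum_j\cos x_j$. The level sets of $F$ are null, because $F$ is real analytic and nonconstant. Translation by $(\pi,\dots,\pi)$ changes the sign of $F$, so $\mu(F<0)=\frac12$.

Assume LI. By the Kronecker–Weyl theorem the sequence $(2m\theta)_m$ is $\mu$-equidistributed, and hence so is its translate $((2m+1)\theta)_m$. Now $\Delta_f(m)$ equals $F(m\theta)$ for odd $m$ and $1+F(m\theta)$ for even $m$. Therefore
$$\operatorname{dens}(\Delta_f=0)=0,\qquad \operatorname{dens}(\Delta_f<0)=\tfrac12\mu(F<0)+\tfrac12\mu(F<-1)\in\bigl[\tfrac14,\tfrac12\bigr].$$
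This excludes all three biases.

(c) Let $\alpha$ run over the $2g$ roots of $P_f$. Grouping them by the value of $z=\alpha^2/q$, write
$$a(m):=\Delta_f(2m+1)=\sum_\alpha(\alpha/\sqrt q)^{2m+1}=\sum_{|z|=1}c_zz^m,$$
a finite sum. The coefficient $c_1$ is the multiplicity of the root $\sqrt q$ minus that of $-\sqrt q$. As $q$ is not a square, these two numbers are conjugate over $\mathbb Q$, so $c_1=0$.

Suppose that $f$ has a complete bias. Then the bounded sequence $a(m)$ is positive on a set of density $1$. So for every $z$,
$$|c_z|=\lim_{X\to\infty}\Bigl|\frac1X\sum_{m\le X}a(m)z^{-m}\Bigr|\le\lim_{X\to\infty}\frac1X\sum_{m\le X}|a(m)|=\lim_{X\to\infty}\frac1X\sum_{m\le X}a(m)=c_1=0.$$
Thus $a$ vanishes identically, a contradiction. ∎

This completes the proof of Theorem B, and hence of Theorem A.

## 5. Remarks

**1. Avoiding (M).** Let $q=p^e$. Write (1) with the integer coefficients $\operatorname{ord}_{\mathfrak p}(\beta_j)$, for the primes $\mathfrak p\mid p$ of $K$. These have absolute value at most $\operatorname{ord}_{\mathfrak p}(q)\le de$. If LI fails, Cramer's rule gives a nonzero integer solution with $|u|\ll_g e^{g-1}$. Summing Lemma 2 over the $O_g(e^{g(g-1)})$ possible vectors $k=2Nu$ gives
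$$\mathbb P(\text{LI fails})\ll_g(\log q)^{g^3-g}\,q^{-1/(2g^2+2)}\ll_g q^{-1/A}.$$
This still implies all of Theorem A.

**2. The sign convention.** Passing between $\chi_f=(f/\cdot)$ and $\chi_f=(\cdot/f)$ may replace $P_f(T)$ by $P_f(-T)$ in the definition of $\Delta_f$, by quadratic reciprocity. This replaces each $\theta_j$ by $\pi-\theta_j$, which preserves LI. The proof of Lemma 3 applies unchanged to $P_f(-T)$, so Theorem B holds with either convention.

**3. Genus zero.** Theorem A is stated in [BDKL] for $n\ge1$. For $n\le2$ we have $g=0$, and $\Delta_f$ is the indicator function of the even integers. Parts 1, 2 and 4 are then trivial. However, every $f$ has a lower order bias, so part 3 must be read with $n\ge3$.

## Appendix. The estimate (D)

This is the argument of Katz and Sarnak [KS, §9.2], specialized to $2$-adic coefficients to make the constant explicit. Let $b(X,\mathcal G)$ denote the sum of the compactly supported Betti numbers of a sheaf $\mathcal G$ on $X_{\overline{\mathbb F}_q}$. Fix an isomorphism $\overline{\mathbb Q}_2\cong\mathbb C$.

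Let $H\subset\mathbb A^n$ be the variety of monic squarefree polynomials of degree $n$. It has $q^n-q^{n-1}$ points over $\mathbb F_q$. The first cohomology groups of the curves $C_f$, with Frobenius divided by $\sqrt q$, form a lisse symplectic $\overline{\mathbb Q}_2$-sheaf on $H$, pure of weight $0$. Its geometric monodromy is Zariski dense in $\mathrm{Sp}_{2g}$ [KS, Theorem 10.1.18.3].

Composing with the representation of character $\psi$ gives a lisse sheaf $\mathcal G$ of rank $\dim\psi$, pure of weight $0$, whose Frobenius trace at $f$ is $\psi(\theta)$. It is geometrically irreducible and nontrivial, so its $H^{2n}_c$ vanishes. By Deligne [De, Théorème 3.3.1], the Frobenius eigenvalues on $H^i_c$ have absolute value at most $q^{i/2}$. The Grothendieck trace formula therefore gives
$$\Bigl|\sum_f\psi(\theta)\Bigr|\le b(H,\mathcal G)\,q^{n-1/2}.$$

It remains to bound $b(H,\mathcal G)$. Let $Y\to H$ be the finite étale cover obtained by ordering the roots of $f$. The coefficients have characteristic $0$, so $b(H,\mathcal G)\le b(Y,\mathcal G)$.

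The $2$-torsion of the Jacobian of $C_f$ is generated by differences of Weierstrass points, so it is constant over $Y$. The geometric fundamental group of $Y$ thus acts on $\mathcal G$ through a pro-$2$ group. Reduce a stable lattice in $\mathcal G$ to its residue field $\kappa$, which has characteristic $2$. The only irreducible representation of a finite $2$-group over $\kappa$ is the trivial one, so the reduction is a successive extension of $\dim\psi$ copies of the constant sheaf $\kappa$. Reduction cannot decrease Betti numbers, and hence
$$b(Y,\mathcal G)\le b(Y,\kappa)\dim\psi .$$

Finally, $Y$ is the complement of $\binom n2$ hyperplanes in $\mathbb A^n$. The complement of $s$ hyperplanes in an affine space has $b\le2^s$, by the excision sequence and induction on $s$. Altogether,
$$|\mathbb E\,\psi(\theta)|\le2^{\binom n2+1}q^{-1/2}\dim\psi .$$
Since $n\le2g+2$, this is (D). ∎
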